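\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Ch}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Entropy Power Inequalities for Qudits\\ with Quantum Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Audenaert, Datta and Ozols proved an entropy power inequality (EPI) for two $d$-level quantum systems combined by a partial swap, and asked for a conditional version. Their proof rests on a majorization relation, which we show to be false once an input is correlated with a quantum memory. We prove the conditional EPI, in every dimension, when one input has arbitrary quantum side information and the other has side information from a class that includes the trivial, classical and purifying cases. The proof regards density matrices as covariances of Gaussian vectors, establishes an inequality between mutual informations in additive Gaussian noise, and integrates it over the noise power. As a consequence, the EPI holds for any number of qudits when one input is arbitrarily entangled and the other is a product, classically correlated or stabilizer state. The resulting bound on the product-state capacity of the partial swap channel therefore holds for its full classical capacity. We also obtain conditional R\'enyi versions. The case of unrestricted quantum memories on both inputs remains open, and we show that the mutual information inequality fails there.
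\end{abstract}

\begin{IEEEkeywords}
Entropy power inequality (EPI), partial swap, conditional entropy, quantum side information, mutual information, data processing, minimum mean-square error (MMSE), classical capacity.
\end{IEEEkeywords}

\section{Introduction}

Shannon's \emph{entropy power inequality} (EPI)~\cite{Shannon,Stam}, in the linear form due to Lieb~\cite{Lieb}, states that $h(\sqrt{a}\,X+\sqrt{1-a}\,Y)\geq a\,h(X)+(1-a)\,h(Y)$ for independent random vectors. K\"onig and Smith~\cite{KS} proved its analog for two bosonic systems mixed by a beam splitter. Sharper bosonic inequalities followed~\cite{DMG}, most recently the entropy photon-number inequality~\cite{EPnI}. For $d$-level systems, or \emph{qudits}, Audenaert, Datta and Ozols~\cite{ADO} replaced the beam splitter by the \emph{partial swap}, a standard interaction in collision models of thermalization~\cite{Scarani}. They proved that the output $C$ obtained from independent inputs $A$ and $B$ satisfies
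\begin{equation}\label{epi}
S(C)\geq a\,S(A)+(1-a)\,S(B).
\end{equation}
Carlen, Lieb and Loss~\cite{CLL} gave a shorter proof and found the cases of equality.

Coding problems require more than~\eqref{epi}. A codeword may be entangled over many channel uses, or with a system held by the receiver, so each input qudit comes with quantum side information. For this reason~\eqref{epi} bounds only the product-state capacity of a channel. The missing tool is a \emph{conditional} EPI. For bosons it was conjectured by K\"onig~\cite{Koenig} and proved by De Palma and Trevisan~\cite{DT}. For qudits it is one of the questions left open in~\cite[\S~8]{ADO}. The closest result known to us is that of Jeong, Lee and Jeong~\cite{JLJ}. There the memories are first measured and the unconditional inequality is applied to each outcome, so the quantum conditional entropy does not appear.

In this paper, we prove the conditional EPI for qudits when one input has an arbitrary quantum memory and the other is \emph{admissible} in the sense of Definition~\ref{def-adm} below. The result has the following features:
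\begin{itemize}
\item it holds in every dimension, with no error term, and conditional entropies may be negative;
\item it covers the case where the second input is a fixed environment, which is the one needed in channel coding;
\item it extends to many qudits, and so bounds the classical capacity with entangled codewords; and
\item it follows from a stronger mutual information inequality (MII), which also yields R\'enyi versions.
\end{itemize}
We do not prove the inequality when neither input is admissible.

The rest of this section fixes the setting. Section~\ref{sec-earlier} explains why earlier methods do not apply. Section~\ref{sec-proof} proves the main theorem. Sections~\ref{sec-many}, \ref{sec-cap} and~\ref{sec-renyi} treat many qudits, capacities and R\'enyi entropies. Section~\ref{sec-open} discusses the remaining case.

\subsection{Notations}

All Hilbert spaces are finite-dimensional and logarithms are natural. We write $S(\rho)=-\tr\rho\log\rho$ for the von Neumann entropy, $S(A|M)=S(AM)-S(M)$ for the conditional entropy, and $D(\rho\|\tau)=\tr\rho(\log\rho-\log\tau)$ for the relative entropy. The Shannon entropy is $H$ and the binary entropy is $H_2$. Operators on a subsystem are extended by the identity $\I$ on the others. A state is \emph{flat} if it is proportional to an orthogonal projection.

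We use two standard consequences of strong subadditivity~\cite{LR}: $S(A|M)$ is concave in the joint state, and it cannot decrease when a channel is applied to $M$. Throughout,
\[
0<a<1,\qquad b=1-a,\qquad \kappa=\sqrt{ab}.
\]

\subsection{The Partial Swap}

Let $A$ and $B$ be copies of $\mathbb{C}^d$, and let $F$ be the operator that swaps them. The partial swap is the unitary
\[
U=\sqrt{a}\,\I+i\sqrt{b}\,F.
\]
Its first output is called $C$ and its second $D$. The inputs are a state $\rho$ on $AM$ and a state $\sigma$ on $BN$, where $M$ and $N$ are memories. The joint input is $\rho\otimes\sigma$, and the marginals on the memories are $\mu=\rho_M$ and $\nu=\sigma_N$.

Identifying $A$ and $B$ with $C$, we regard $\rho$ and $\sigma$ as operators on $CMN$, and put
\[
P=\rho_{CM}\otimes\nu_N,\qquad Q=\sigma_{CN}\otimes\mu_M.
\]
Then
\begin{equation}\label{traces}
\begin{aligned}
\tr_B[\rho\otimes\sigma]&=P, & \tr_B[(\rho\otimes\sigma)F]&=\rho\sigma,\\
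\tr_B[F(\rho\otimes\sigma)]&=\sigma\rho, & \tr_B[F(\rho\otimes\sigma)F]&=Q,
\end{aligned}
\end{equation}
as one checks on product operators. Hence the output state on $CMN$ is
\begin{equation}\label{omega}
\omega=\tr_B[U(\rho\otimes\sigma)U^\dagger]=aP+bQ-i\kappa[\rho,\sigma].
\end{equation}
Replacing $U$ by $U^\dagger$ changes the sign of $\kappa$. Everything below is proved for both signs.

\subsection{The Conditional EPI}

The inequality in question is
\begin{equation}\label{cepi}
S(C|MN)\geq a\,S(A|M)+b\,S(B|N).
\end{equation}
Since $\omega$, $P$ and $Q$ have the same marginal $\mu\otimes\nu$ on $MN$, it is equivalent to
\begin{equation}\label{cepi2}
S(\omega)\geq a\,S(P)+b\,S(Q).
\end{equation}
Without the commutator in~\eqref{omega}, this would be the concavity of entropy.

If $\sigma$ is purified by a system $N'$, we call the marginal $\sigma'$ on $BN'$ the \emph{complement} of $\sigma$. It is unique up to an isometry on $N'$.

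\begin{definition}\label{def-adm}
A state $\sigma$ on $BN$ is \emph{regular} if it commutes with $\I\otimes\nu$ and $\sigma\leq\I\otimes\nu$. It is \emph{admissible} if it or its complement is regular.
\end{definition}

\begin{proposition}[Admissible States]\label{prop-adm}
The following states are admissible:
\begin{enumerate}
\item states $\sum_x p_x\,\sigma_x\otimes\kb{x}{x}$ with classical side information, including all product states;
\item pure states;
\item separable states whose marginal $\nu$ is flat;
\item states such that both $\sigma$ and $\nu$ are flat.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
In case 1), $\nu=\sum_xp_x\kb{x}{x}$ and $\sigma_x\leq\I$, so $\sigma$ is regular. In case 2), the complement has trivial side information and falls under case 1).

If $\nu$ is flat, then $\I\otimes\nu$ is a scalar on a subspace that supports $\sigma$, so the two commute. In case 3), the inequality $\sigma\leq\I\otimes\nu$ holds for each product state in a decomposition of $\sigma$, hence for $\sigma$. In case 4), it holds exactly when the rank of $\sigma$ is at least that of $\nu$. The complement is again of type 4), with the two ranks exchanged, so one of the two states is regular.
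\end{IEEEproof}

\section{Earlier Proofs Revisited}\label{sec-earlier}

\subsection{Proofs via Majorization}

Let $\lambda(\cdot)$ denote the vector of eigenvalues in decreasing order. When $M$ and $N$ are trivial, it is shown in~\cite{ADO,CLL} that
\begin{equation}\label{major}
\lambda(\omega)\prec a\,\lambda(P)+b\,\lambda(Q),
\end{equation}
that is, the partial sums on the left are at most those on the right. This gives~\eqref{epi} for every symmetric concave function of the spectrum. The same relation with memories would give~\eqref{cepi2}, but it is false in the simplest case.

\begin{proposition}[Failure of Majorization]\label{prop-major}
Relation~\eqref{major} can fail when $A$, $B$ and $M$ are qubits and $N$ is trivial.
\end{proposition}

\begin{IEEEproof}
Take $\sigma=\operatorname{diag}(\frac23,\frac13)$ and $\rho=\sigma\otimes\sigma+\frac1{18}(\kb{01}{10}+\kb{10}{01})$. Then $\mu=\sigma$ and $Q=\sigma\otimes\sigma$. By~\eqref{omega}, $\omega$ is obtained from $\rho$ by multiplying its two off-diagonal entries by $a\pm i\kappa/3$, whose modulus $m$ lies in $(a,1)$. The two largest eigenvalues of $\omega$ sum to $\frac23+\frac m{18}$. The corresponding sum on the right of~\eqref{major} is $\frac23+\frac a{18}$.
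\end{IEEEproof}

\subsection{Proofs via the Heat Flow}

The bosonic proofs~\cite{KS,DMG,DT} add Gaussian noise to the inputs and use the fact that this adds Gaussian noise to the output. The partial swap has no such property for its natural noise, the depolarizing semigroup. Depolarizing both inputs for a time $t$ multiplies the commutator in~\eqref{omega} by $e^{-2t}$, whereas depolarizing the output multiplies it by $e^{-t}$.

Two special cases with trivial $N$ are nevertheless within reach of known results. If $\sigma$ is maximally mixed, the commutator vanishes. If $\sigma$ is pure, the map $\rho\mapsto\omega$ is, up to a phase rotation, a pure-loss channel on $d-1$ modes restricted to at most one photon, and~\eqref{cepi} follows from~\cite{DT}. For qubits, related entropy decay estimates are also known for the fermionic Ornstein--Uhlenbeck semigroup~\cite{CM}. None of these covers a general mixed qudit state $\sigma$.

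\section{A Proof of the Conditional EPI}\label{sec-proof}

\subsection{A Mutual Information Inequality (MII)}

We add the noise to a classical vector instead of the quantum system. Given a positive semidefinite matrix $T$, let $G$ be a circular complex Gaussian vector with covariance $T$, and let $Z$ be an independent standard one. For $t>0$, set
\begin{equation}\label{It}
I_t(T)=I(G;G+\sqrt{t}\,Z)=\log\det(\I+T/t).
\end{equation}
This quantity depends only on the nonzero eigenvalues of $T$.

\begin{theorem}[Mutual Information Inequality]\label{th-mii}
Suppose that at least one of $\rho$ and $\sigma$ is admissible. Then, for every $t>0$,
\begin{equation}\label{mii}
I_t(\omega)\geq a\,I_t(P)+b\,I_t(Q).
\end{equation}
Consequently, the conditional EPI~\eqref{cepi} holds.
\end{theorem}

The scheme of deducing an EPI from an inequality between mutual informations under a Gaussian perturbation appears in Rioul's proof of the classical EPI~\cite{Rioul}. The inequality~\eqref{mii} and its proof are specific to the partial swap.

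We need four lemmas. The first two are standard: an integral representation of entropy, and the chain rule for Gaussian vectors.

\begin{lemma}\label{lem-int}
For any state $\tau$,
\[
S(\tau)=\lim_{R\to\infty}\Bigl(\int_0^R I_t(\tau)\,dt-\log R-1\Bigr).
\]
\end{lemma}

\begin{IEEEproof}
For $x\geq0$,
\begin{align*}
\int_0^R\log(1+x/t)\,dt&=(R+x)\log(R+x)-R\log R-x\log x\\
&=x\log R+x-x\log x+o(1).
\end{align*}
Sum over the eigenvalues of $\tau$.
\end{IEEEproof}

Fix an orthonormal basis $e_1,\ldots,e_L$, and let $V_k$ be the span of $e_1,\ldots,e_{k-1}$, with $V_1=\{0\}$. For a positive definite matrix $T$, define
\[
v_k(T)=\min_{u\in e_k+V_k}u^\dagger Tu.
\]
This is the MMSE in predicting the $k$th coordinate of a Gaussian vector of covariance $T$ from the preceding coordinates.

\begin{lemma}\label{lem-chain}
The minimizer $u_k$ satisfies $Tu_k\perp V_k$. For all $u\in e_k+V_k$,
\begin{equation}\label{pyth}
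u^\dagger Tu=v_k(T)+(u-u_k)^\dagger T(u-u_k).
\end{equation}
Moreover, $\det T=\prod_k v_k(T)$.
\end{lemma}

\begin{IEEEproof}
The first two claims are the orthogonality principle. The matrix $W$ with columns $u_k$ is triangular with unit diagonal, and $W^\dagger TW=\operatorname{diag}(v_k(T))_k$.
\end{IEEEproof}

The next lemma is the data processing step. It is the only place where we use the fact that $P$ and $Q$ come from a product state.

\begin{lemma}\label{lem-dp}
Let $\sigma$ be regular and $\nu$ invertible, and put $K=\nu^{-1}\sigma$. Then $0\leq K\leq\I$, and
\[
[K,Q]=0,\qquad [\rho,\sigma]=[P,K],\qquad KPK\leq Q.
\]
\end{lemma}

\begin{IEEEproof}
Since $\sigma$ commutes with $\nu$ and $\sigma\leq\nu$, we have $0\leq K\leq\I$. Also, $K$ commutes with $\sigma$ and $\mu$, hence with $Q$. Since $\nu$ commutes with $\rho$, we have $PK=\rho\sigma$ and $KP=\sigma\rho$.

The block matrix $\binom{\I}{F}(\rho\otimes\sigma)\begin{pmatrix}\I&F\end{pmatrix}$ is positive semidefinite, and it remains so after $B$ is traced out. By~\eqref{traces}, this gives
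\[
\begin{pmatrix}P&PK\\ KP&Q\end{pmatrix}\geq0.
\]
Evaluating this form at $\binom{-Ku}{u}$ yields $u^\dagger(Q-KPK)u\geq0$ for every $u$.
\end{IEEEproof}

The last lemma is the main step. It shows that the commutator cannot lower any prediction error below the weighted average, provided that the coordinates are revealed in the right order.

\begin{lemma}[Ordered Prediction Errors]\label{lem-key}
Let $X,Y>0$ and $K\geq0$ be matrices with $[K,Y]=0$ and $KXK\leq Y$. Let $e_1,\ldots,e_L$ be an orthonormal basis with $Ke_k=\lambda_ke_k$ and $Ye_k=y_ke_k$, ordered so that $\lambda_1\geq\cdots\geq\lambda_L$. Then
\[
T=aX+bY\mp i\kappa[X,K]
\]
is positive definite, and for every $k$,
\begin{equation}\label{mmse}
v_k(T)\geq a\,v_k(X)+b\,y_k.
\end{equation}
In particular, $\det T\geq(\det X)^a(\det Y)^b$.
\end{lemma}

\begin{IEEEproof}
Fix $k$ and $u\in e_k+V_k$. Let $u_k$ be the minimizer for $X$, and put
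\[
z=u-u_k,\qquad w=u-e_k,\qquad g=(K-\lambda_k\I)u=(K-\lambda_k\I)w.
\]
All three vectors lie in $V_k$. By~\eqref{pyth}, and because $Y$ is diagonal,
\begin{equation}\label{diag}
u^\dagger Xu=v_k(X)+z^\dagger Xz,\qquad u^\dagger Yu=y_k+w^\dagger Yw.
\end{equation}
The commutator is unchanged when $K$ is replaced by $K-\lambda_k\I$. Since $Xu_k\perp g$, it follows that
\begin{equation}\label{comm}
u^\dagger[X,K]u=2i\im(u^\dagger Xg)=2i\im(z^\dagger Xg).
\end{equation}

We now use the ordering. Define $f\in V_k$ by its coordinates $f_j=(1-\lambda_k/\lambda_j)w_j$ for $j<k$, with $f_j=0$ if $\lambda_j=0$. Since $\lambda_j\geq\lambda_k\geq0$, we have $g=Kf$ and $|f_j|\leq|w_j|$. Therefore
\begin{equation}\label{order}
g^\dagger Xg=f^\dagger KXKf\leq f^\dagger Yf\leq w^\dagger Yw.
\end{equation}
Combining~\eqref{diag}--\eqref{order} with the Cauchy--Schwarz inequality gives
\begin{align*}
u^\dagger Tu-a\,v_k(X)-b\,y_k
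&\geq a\,z^\dagger Xz+b\,w^\dagger Yw-2\sqrt{ab}\,\sqrt{z^\dagger Xz}\sqrt{w^\dagger Yw}\\
&=\bigl(\sqrt{a\,z^\dagger Xz}-\sqrt{b\,w^\dagger Yw}\bigr)^2\geq0.
\end{align*}
Every nonzero vector is a multiple of such a $u$ for some $k$, so $T>0$, and~\eqref{mmse} follows. Finally, $a\,v_k(X)+b\,y_k\geq v_k(X)^ay_k^b$, and we multiply over $k$ using Lemma~\ref{lem-chain}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th-mii}]
Exchanging $(\rho,a)$ with $(\sigma,b)$ changes only the sign of the commutator in~\eqref{omega}. We may therefore assume that $\sigma$ is the admissible state.

Suppose first that $\sigma$ is regular. Restrict $N$ to the support of $\nu$, take $K$ from Lemma~\ref{lem-dp}, and set $X=P+t\I$ and $Y=Q+t\I$. Then $[K,Y]=0$ and
\[
KXK=KPK+tK^2\leq Q+t\I=Y.
\]
Also, $\omega+t\I=aX+bY-i\kappa[X,K]$. Lemma~\ref{lem-key} gives
\[
\det(\omega+t\I)\geq\det(P+t\I)^a\det(Q+t\I)^b,
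\]
which is~\eqref{mii}.

Suppose now that the complement of $\sigma$ is regular. Purify $\rho$ by $M'$ and $\sigma$ by $N'$. Let $\rho'$ and $\sigma'$ be the complements, with marginals $\mu'$ on $M'$ and $\nu'$ on $N'$, and put $P'=\rho'\otimes\nu'$ and $Q'=\sigma'\otimes\mu'$. Since $U$ commutes with $F$, the state of the other output together with $M'N'$ is
\[
\omega'=bP'+aQ'+i\kappa[\rho',\sigma'].
\]
The case already proved, with $a$ and $b$ exchanged, gives
\begin{equation}\label{dual}
I_t(\omega')\geq b\,I_t(P')+a\,I_t(Q').
\end{equation}
The two marginals of a bipartite pure state have the same nonzero spectrum. This applies to the pairs $(\omega,\omega')$, $(\rho,\mu')$, $(\mu,\rho')$, $(\sigma,\nu')$ and $(\nu,\sigma')$. Hence $I_t(\omega')=I_t(\omega)$, $I_t(P')=I_t(Q)$ and $I_t(Q')=I_t(P)$, so~\eqref{dual} is again~\eqref{mii}.

It remains to integrate~\eqref{mii} over $0<t<R$ and let $R\to\infty$. In Lemma~\ref{lem-int} the terms $\log R+1$ cancel because $a+b=1$. We obtain~\eqref{cepi2}, hence~\eqref{cepi}.
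\end{IEEEproof}

\subsection{Insights and Discussions}

\subsubsection{The Equality Case}
If $\sigma$ is regular, equality holds in~\eqref{cepi} if and only if $P=Q$. This means that $\rho=\gamma\otimes\mu$ and $\sigma=\gamma\otimes\nu$ for the same qudit state $\gamma$.

Indeed, $P=Q$ gives $[P,K]=0$ and $\omega=P$. Conversely, suppose that equality holds. By continuity, \eqref{mii} is an equality for every $t$. The basis in Lemma~\ref{lem-key} can be chosen independently of $t$, and strict concavity of the logarithm forces $v_k(P+t\I)=Q_{kk}+t$ for all $k$ and $t$. Let $P_{<k}$ be the leading block of $P$ of size $k-1$, and let $c_k$ be the part of its $k$th column above the diagonal. Then
\[
v_k(P+t\I)=t+P_{kk}-c_k^\dagger(P_{<k}+t\I)^{-1}c_k.
\]
Letting $t\to\infty$ gives $P_{kk}=Q_{kk}$, and then $c_k=0$. Thus $P=Q$. For trivial memories this agrees with~\cite{CLL}.

\subsubsection{Relationship to Majorization}
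Without memories, \eqref{mii} is a consequence of~\eqref{major}, because $\log(1+x/t)$ is concave in $x$. Proposition~\ref{prop-major} shows that some concave functions of the spectrum violate the inequality when a memory is present. Theorem~\ref{th-mii} identifies a family of concave functions that still satisfy it, and this family generates the entropy.

\subsubsection{Arbitrary Memories on Both Inputs}
A weaker bound holds with no assumption on either state. The \emph{entanglement of formation} $E_F(\sigma)$ is the minimum of $\sum_xp_xS(B)_{\psi_x}$ over all decompositions $\sigma=\sum_xp_x\psi_x$ into pure states.

\begin{corollary}\label{cor-ef}
For all $\rho$ and $\sigma$, we have $S(C|MN)\geq a\,S(A|M)-b\,E_F(\sigma)$.
\end{corollary}

\begin{IEEEproof}
Each $\psi_x$ is admissible and has $S(B|N)=-S(B)$. Apply Theorem~\ref{th-mii} to each of them, and use the linearity of $\omega$ in $\sigma$ and the concavity of conditional entropy.
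\end{IEEEproof}

\section{The EPI for Many Qudits}\label{sec-many}

\subsection{Background}

The bosonic EPI holds for any number of modes, with arbitrary entanglement inside each input. The corresponding statement for qudits concerns two registers $A^n=A_1\cdots A_n$ and $B^n=B_1\cdots B_n$, with $U$ applied to each pair $A_kB_k$. It does not follow from~\eqref{epi} in dimension $d^n$, since $U^{\otimes n}$ is not a partial swap of the two registers.

\subsection{An EPI for Entangled Registers}

Write $B^{k-1}=B_1\cdots B_{k-1}$, and similarly for $A$ and $C$.

\begin{theorem}\label{th-many}
Let $\rho$ be any state on $A^nM$. Let $\sigma$ be a state on $B^nN$ such that, for each $k$, the state of $B_k$ with side information $B^{k-1}N$ is admissible. Then
\begin{equation}\label{many}
S(C^n|MN)\geq a\,S(A^n|M)+b\,S(B^n|N).
\end{equation}
\end{theorem}

\begin{IEEEproof}
The system $C^{k-1}$ is the output of a channel acting on $A^{k-1}B^{k-1}$, and $C_k$ depends only on $A_kB_k$. Hence
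\begin{align*}
S(C^n|MN)&=\sum_kS(C_k|C^{k-1}MN)\\
&\geq\sum_kS(C_k|A^{k-1}M\,B^{k-1}N)\\
&\geq\sum_k\bigl(a\,S(A_k|A^{k-1}M)+b\,S(B_k|B^{k-1}N)\bigr).
\end{align*}
The first inequality is data processing, and the second is Theorem~\ref{th-mii} with memories $A^{k-1}M$ and $B^{k-1}N$. The chain rule turns the last sum into the right-hand side of~\eqref{many}.
\end{IEEEproof}

Take $N$ trivial. By case 1) of Proposition~\ref{prop-adm}, the hypothesis holds for every state $\sigma$ that is diagonal in a product basis. By case 4), it holds for every pure or mixed stabilizer state, since all marginals of such a state are flat. Thus both inputs in~\eqref{many} may be highly entangled.

For a single-qudit state $\sigma$, define the \emph{partial swap channel}
\[
\Ch(\rho)=a\rho+b\sigma-i\kappa[\rho,\sigma].
\]
Theorem~\ref{th-many} gives a contraction of relative entropy whose rate depends on neither $d$, $n$, $\sigma$ nor the memory.

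\begin{corollary}\label{cor-contract}
Let $\sigma>0$. For any state $\rho$ on $A^nM$ with marginal $\mu$ on $M$,
\[
D\bigl((\Ch^{\otimes n}\otimes\id)(\rho)\,\big\|\,\sigma^{\otimes n}\otimes\mu\bigr)\leq a\,D(\rho\,\|\,\sigma^{\otimes n}\otimes\mu).
\]
\end{corollary}

\begin{IEEEproof}
We have $D(\rho\|\sigma^{\otimes n}\otimes\mu)=-S(A^n|M)-\sum_k\tr\rho_{A_k}\log\sigma$, and likewise for the output. The commutator has zero trace against $\log\sigma$, so
\[
\tr\Ch(\rho_{A_k})\log\sigma=a\tr\rho_{A_k}\log\sigma-b\,S(\sigma).
\]
Substitute this identity and apply~\eqref{many}.
\end{IEEEproof}

\section{Capacities of the Partial Swap Channel}\label{sec-cap}

\subsection{Background}

The Holevo information $\chi(\Ch)$ is the maximum of $S(\sum_xp_x\Ch(\rho_x))-\sum_xp_xS(\Ch(\rho_x))$ over all ensembles. The classical capacity is $C(\Ch)=\lim_n\frac1n\chi(\Ch^{\otimes n})$~\cite{Holevo,SW}. The entanglement-assisted capacity $C_E(\Ch)$ is the maximum of $S(C)-S(C|M)$ over all input states on $AM$~\cite{BSST}.

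Inequality~\eqref{epi} gives $\chi(\Ch)\leq\log d-b\,S(\sigma)$. This and sharper bounds on $\chi(\Ch)$ are obtained in~\cite{ADO}, but they concern a single use of the channel. For $d=2$ and pure $\sigma$, the channel is an amplitude damping channel up to a rotation, and its capacity was recently determined~\cite{GAD}.

\subsection{Bounds for Entangled Codewords}

Let $S_{\max}$ be the maximum of $H(ap+b\lambda(\sigma))$ over probability vectors $p$ of length $d$. Clearly $S_{\max}\leq\log d$.

\begin{corollary}\label{cor-cap}
For every $d$ and $\sigma$,
\[
C(\Ch)\leq S_{\max}-b\,S(\sigma),\qquad C_E(\Ch)\leq S_{\max}+a\log d-b\,S(\sigma).
\]
In particular, $|C(\Ch)-a\log d|\leq H_2(a)$.
\end{corollary}

\begin{IEEEproof}
In an eigenbasis of $\sigma$, the commutator $[\rho,\sigma]$ has zero diagonal. Since dephasing does not lower entropy, $S(\Ch(\rho))\leq S_{\max}$. By subadditivity and Theorem~\ref{th-many}, every output of $\Ch^{\otimes n}$ has entropy between $nb\,S(\sigma)$ and $nS_{\max}$. This proves the first bound. The second follows from~\eqref{cepi} and $S(A|M)\geq-\log d$.

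For the last claim, use $aH(p)+bH(q)\leq H(ap+bq)\leq aH(p)+bH(q)+H_2(a)$. It gives $S_{\max}-b\,S(\sigma)\leq a\log d+H_2(a)$. It also shows that the uniform ensemble on an eigenbasis of $\sigma$ has Holevo information at least $a\log d-H_2(a)$.
\end{IEEEproof}

\section{Conditional R\'enyi Entropies}\label{sec-renyi}

\subsection{Background}

The sandwiched conditional R\'enyi entropy~\cite{ML} of order $p\neq1$ is
\[
S_p(A|M)=\frac1{1-p}\log\tr\Bigl[\bigl(\mu^{\frac{1-p}{2p}}\rho\,\mu^{\frac{1-p}{2p}}\bigr)^p\Bigr],
\]
with powers of $\mu$ taken on its support. Without a memory and for $p<1$, the R\'enyi analog of~\eqref{epi} is part of the result of~\cite{ADO}.

\subsection{A Conditional R\'enyi EPI}

\begin{theorem}\label{th-renyi}
Let $N$ be trivial. For all $\rho$ and $\sigma$ and for $0<p<1$,
\begin{equation}\label{renyi}
e^{(1-p)S_p(C|M)}\geq a\,e^{(1-p)S_p(A|M)}+b\,e^{(1-p)S_p(B)}.
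\end{equation}
For $1<p\leq2$, the reverse inequality holds.
\end{theorem}

\begin{IEEEproof}
By a change of variable, for $x\geq0$ the integrals
\[
\int_0^\infty\log(1+x/t)\,t^{p-1}dt\quad(0<p<1),\qquad
\int_0^\infty\bigl(x/t-\log(1+x/t)\bigr)t^{p-1}dt\quad(1<p<2)
\]
are finite positive multiples of $x^p$. Since $\omega$, $P$ and $Q$ have equal traces, integrating~\eqref{mii} gives
\begin{equation}\label{power}
\tr\omega^p\geq a\tr P^p+b\tr Q^p
\end{equation}
for $0<p<1$, and the reverse for $1<p<2$. The case $p=2$ follows by continuity.

By homogeneity, \eqref{power} also holds when $\rho$ is not normalized. Apply it to $g\rho g$, where $g=\mu^{(1-p)/2p}$. Since $g$ acts on $M$ only, $\omega$ becomes $g\omega g$ and $Q$ becomes $\sigma\otimes\mu^{1/p}$. The $p$th power of the latter has trace $\tr\sigma^p$, so we obtain~\eqref{renyi} and its reverse.
\end{IEEEproof}

For $p<1$, concavity of the logarithm turns~\eqref{renyi} into $S_p(C|M)\geq a\,S_p(A|M)+b\,S_p(B)$.

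\section{Open Questions}\label{sec-open}

We do not know whether~\eqref{cepi} holds when neither input is admissible. A positive answer would extend Theorem~\ref{th-many} to all pairs of entangled registers, by the same proof. It cannot be obtained by comparing mutual informations at each noise level separately.

\begin{proposition}[Failure of the MII for General Memories]\label{prop-fail}
For every $a\in(0,1)$, there exist two-qubit states $\rho$ and $\sigma$ and a number $t>0$ for which~\eqref{mii} is false.
\end{proposition}

\begin{IEEEproof}
For small $\eps,\delta>0$, let $r=\sqrt{\eps/2}$ and
\[
R=\operatorname{diag}(1,\eps)\otimes\I+r\bigl(\kb{10}{01}+\kb{01}{10}\bigr)>0.
\]
Take both $\rho$ and $\sigma$ equal to $c\,gRg$, where $g=\operatorname{diag}(1,\sqrt\delta)$ acts on the memory and $c$ normalizes the trace. With $G=g_M\otimes g_N$, the states $P$, $Q$ and $\omega$ equal $c^2GTG$, where $T$ is, respectively,
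\[
T_P=(1+\eps)R_{CM},\qquad T_Q=(1+\eps)R_{CN},\qquad T_\omega=aT_P+bT_Q-i\kappa[R_{CM},R_{CN}].
\]
For $t=c^2\delta^{3/2}$, inequality~\eqref{mii} is the corresponding inequality between the three numbers $\log\det(T+\delta^{3/2}G^{-2})$.

Let $\delta\to0$. The added term tends to infinity where $MN$ is in the state $\ket{11}$, and to zero on the six-dimensional orthogonal complement. Denote compression to this complement by a hat. Then $\delta\det(T+\delta^{3/2}G^{-2})\to\det\widehat T$, and
\[
\det\widehat T_P=\det\widehat T_Q=\tfrac12(1+\eps)^6\eps^3.
\]
The matrix $\widehat T_\omega$ preserves the number of ones in a basis vector of $CMN$, so it has three blocks:
\begin{itemize}
\item On $\ket{000}$ it equals $1+\eps$.
\item On $\ket{100},\ket{010},\ket{001}$ its diagonal is $(1+\eps)(\eps,1,1)$. The off-diagonal entries in the first row have squared moduli $ar^2+O(\eps^2)$ and $br^2+O(\eps^2)$, and the remaining pair is $O(\eps)$. The determinant is $\eps/2+O(\eps^2)$.
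\item On $\ket{110},\ket{101}$ its diagonal entries are $(1+\eps)\eps$, and its off-diagonal entries have modulus $\kappa\eps/2$.
\end{itemize}
Therefore $\det\widehat T_\omega/\det\widehat T_P\to1-ab/4<1$ as $\eps\to0$. Choosing first $\eps$ and then $\delta$ small enough violates~\eqref{mii}.
\end{IEEEproof}

This example does not disprove~\eqref{cepi}, since a deficit at one noise level may be compensated at others. Any proof of the general case along these lines would have to control that compensation.

\end{document}
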